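# A Phase Transition in the Convergence of the Gibbs Sampler for Large Bayesian Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapsed Gibbs sampler for Bayesian vector autoregressions when the number of series $r$ grows with the sample size $n$. For priors that shrink the autoregressive coefficients, we find a computable statistic that decides, up to constant factors, whether the geometric convergence rate is small or exponentially close to one. No model for the data is assumed. For Gaussian time series, $q$ lags, and the usual Minnesota and inverse Wishart priors, the transition occurs at $(q+1)r=n$. Beyond it, the relaxation time is at least $e^n$ for coefficient prior variances between the orders $n^{-3/2}$ and $n^{-1}$, even if the data are white noise and the prior is centered at the truth. When $qr/n$ stays above one, looser priors do not restore stability. An explicit increase in the inverse Wishart scale removes the exponential slowdown.

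## 1 Introduction

A Markov chain Monte Carlo algorithm can be geometrically ergodic for every dataset and still become unusable as datasets grow. Convergence complexity analysis asks when this happens [19, 20]. We consider the question for the vector autoregression with predictors,

$$Y_t=\sum_{i=1}^q\mathcal A_i^{\mathsf T}Y_{t-i}+\mathcal B^{\mathsf T}X_t+U_t,\qquad t=1,\dots,n,$$

where $Y_t\in\mathbb R^r$, $X_t\in\mathbb R^p$, and the $U_t$ are independent $\mathcal N(0,\Sigma)$. With independent normal and inverse Wishart priors, the posterior is commonly explored by Gibbs sampling [14].

The geometric convergence rate $\rho^\star$ of a chain is the infimum of the $\rho$ for which, from every starting point, the total variation distance to stationarity after $h$ steps is $O(\rho^h)$. A sequence of chains is *asymptotically stable* if its rates stay bounded away from one. Ekvall and Jones [11] proved that their collapsed Gibbs sampler has $\rho^\star<1$ however large $q$ and $r$ are, and that it is asymptotically stable when $n\to\infty$ with $q$ and $r$ fixed. They left open what happens when $r$ or $q$ grows. That setting matters in macroeconomics, where models with over a hundred series and thirteen lags are fitted to a few hundred observations [4].

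We show that the answer is a phase transition. Suppose $r/n\to\zeta\in(0,1)$, the data are a Gaussian time series, the coefficients have a Minnesota prior [15] with overall variance $\lambda^2$, and $\Sigma$ has the usual weak inverse Wishart prior. Prior draws of the coefficient matrices have bounded norm only if $\lambda^2=O(1/n)$. For a constant $\kappa$ and $\kappa n^{-2}\le\lambda^2\le1/(\kappa n)$, we prove the following.

| | $\lambda^2\le n^{-3/2}/\kappa$ | $\lambda^2\ge\kappa n^{-3/2}$ |
|---|---|---|
| $(q+1)\zeta<1$ | $\rho^\star\le\kappa n\lambda^2/2$ | $\rho^\star\le\kappa n\lambda^2/2$ |
| $(q+1)\zeta>1$ | $\rho^\star\le\kappa n\lambda^2/2$ | $1-\rho^\star\le e^{-n}$ |

If $q\zeta>1$, then $\rho^\star\to1$ for all larger $\lambda^2$ as well. These statements follow from deterministic theorems that allow non-Kronecker priors and misspecified models.

The slowdown has a statistical cause. Once $(q+1)r>n$, some linear combination of the series can be fitted exactly. The posterior then has a second phase in which $\Sigma$ is nearly singular, and a barrier separates it from the regular phase. When $n\lambda^2$ is a small constant, the nearly singular phase carries almost all the posterior mass. A chain started at the prior mean nevertheless stays in the regular phase for exponentially long, producing plausible output that does not represent the posterior.

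Sections 2 and 3 describe the posterior and the sampler. Section 4 establishes the fast regime. Section 5 establishes the slow regime and derives the table. Section 6 discusses consequences and remaining cases.

## 2 Large Bayesian vector autoregressions

Let $Y$, $Z$, and $X$ have rows $Y_t^{\mathsf T}$, $(Y_{t-1}^{\mathsf T},\dots,Y_{t-q}^{\mathsf T})$, and $X_t^{\mathsf T}$. Stack the $\mathcal A_i$ into $\mathcal A\in\mathbb R^{k\times r}$, where $k=qr$. Assume $X$ has full column rank and put $N=n-p$. The priors are independent: $\mathcal B$ has a flat prior, $\operatorname{vec}\mathcal A\sim\mathcal N(\operatorname{vec}\mathcal A_0,C^{-1})$, and $\Sigma$ has density proportional to $|\Sigma|^{-a/2}e^{-\operatorname{tr}(D\Sigma^{-1})/2}$. Both $C$ and $D$ are positive definite. Write $b=a-r-1$ and $\nu=N+b$.

Let the columns of $H$ be an orthonormal basis for the orthogonal complement of the column space of $X$, and define

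$$A=\mathcal A-\mathcal A_0,\qquad \tilde Y=H^{\mathsf T}(Y-Z\mathcal A_0),\qquad\tilde Z=H^{\mathsf T}Z,$$

$$R=\tilde Y-\tilde ZA,\qquad\Psi=D+R^{\mathsf T}R,\qquad W=[\tilde Y,-\tilde Z].$$

Let $f$ be the prior density of $A$ and $\Omega=\Sigma^{-1}$. Integrating out $\mathcal B$ gives the posterior densities

$$\Pi(A,\Omega)\propto|\Omega|^{(\nu-r-1)/2}e^{-\operatorname{tr}(\Omega\Psi)/2}f(A),\qquad\Pi(A)\propto|\Psi|^{-\nu/2}f(A),$$

which are proper when $\nu>r-1$.

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\langle A,B\rangle=\operatorname{tr}(A^{\mathsf T}B)$. The smallest eigenvalue and singular value are $\gamma_{\min}$ and $\sigma_{\min}$. The matrix $C$ acts on $k\times r$ matrices through vectorization, and $\|C\|_\circ=\max_{\|A\|\le1}\|CA\|$.

Two quantities govern the results:

$$\tau=N\|C^{-1}\|_\circ,\qquad S=D+Y^{\mathsf T}Q_{[Z,X]}Y,$$

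where $Q_{[Z,X]}$ projects onto the orthogonal complement of the columns of $[Z,X]$. An induced norm dominates the spectral radius, so $C^{-1}\preceq(\tau/N)I$. Also $\Psi\succeq S$ for every $A$.

Our conditions involve a constant $M\ge2$.

- **(a)** $r\le N$, $k\le MN$, and $r+1\le a\le MN$.
- **(b)** $\|W\|\le M\sqrt N$ and $\sigma_{\min}(\tilde Y)\ge\sqrt N/M$.
- **(c)** The nonzero singular values of $W$ are at least $\sqrt N/M$, and $\tilde Yv=\tilde Zw$ for some $v,w$ with $\|v\|=1$ and $\|w\|\le M$.
- **(d)** $\|C\|_\circ\le MN/\tau$ and $a-2\ge N/M$.

Conditions (c) and (d) are used only for slow convergence. Condition (c) replaces the requirement in [11] that the data matrix be well conditioned and of full column rank. Except in Section 5.3 and Appendix A, the constants $\kappa,c,c_1$ depend only on $M$, and "$\tau$ small" means that $\tau$ is below a positive constant depending only on $M$.

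Set $\epsilon=1/(2M^2)$, $\mathcal R=\{A:\|A\|\le\epsilon\}$, and $\psi(A)=\sigma_{\min}(R)$. Under (a) and (b),

$$\nu\le2MN,\qquad k+r\le2MN,\qquad\psi\ge\sqrt N/(2M)\ \text{ on }\mathcal R.\tag{1}$$

We also fix a set $\mathcal M$ of at most $9^{k+r}\le e^{5MN}$ matrices $uv^{\mathsf T}$, with $u,v$ unit vectors, such that $\|A\|\le2\max_{B\in\mathcal M}\langle B,A\rangle$ for all $A$ [25, Section 4.4].

Besides [11], the closest convergence result for this model is a qualitative uniform ergodicity theorem for regression with independent priors [7]. Dimension-dependent rates are known for univariate conjugate regression [20], mixed models [13], and log-concave targets [1, 2]; the present posterior need not be log-concave. Multimodality has been observed for the lasso with a prior not scaled by the error variance [18] and in seemingly unrelated regressions [10]. Barriers to MCMC under Gaussian priors are constructed in [5]. We know of no earlier threshold for the present sampler, or proof that it is exponentially slow on typical data.

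## 3 The collapsed Gibbs sampler

One iteration of the algorithm in [11] consists of the following steps.

1. Draw $\Omega$ given $A$ from the Wishart distribution with $\nu$ degrees of freedom and scale $\Psi^{-1}$.
2. Draw $A$ given $\Omega$ from the normal distribution with precision $C+\Omega\otimes\tilde Z^{\mathsf T}\tilde Z$ and mean $\bar A$, where
$$\bar A=C^{-1}\{\tilde Z^{\mathsf T}(\tilde Y-\tilde Z\bar A)\Omega\}.\tag{2}$$
3. Draw $\mathcal B$ from its full conditional distribution.

Let $K$ be the kernel of the resulting chain for $A$. Unless stated otherwise, expectations are under $\Pi$. The next lemma is essentially known [16, 21]. Appendix B proves the version we need, which covers every starting point.

**Lemma 3.1.** *With $g$ and $\phi$ ranging over bounded functions with positive variance,*

$$1-\rho^\star=\inf_g\frac{\mathsf E\operatorname{var}\{g(A)\mid\Omega\}}{\operatorname{var}g(A)}=\inf_\phi\frac{\mathsf E\operatorname{var}\{\phi(\Omega)\mid A\}}{\operatorname{var}\phi(\Omega)}.$$

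## 4 Asymptotic stability

In this section derivatives are taken with respect to $x=C^{1/2}\operatorname{vec}A$. Write $\Pi(A)\propto e^{-U}$ and $\mathcal Lu=\Delta u-\nabla U\cdot\nabla u$, and define

$$j(A)=4M^3N\tau/\gamma_{\min}(\Psi).$$

The first lemma combines the missing information identity [17] with the $L^2$ proof of the Brascamp–Lieb inequality [6, 9]. It does not require $U$ to be convex.

**Lemma 4.1.** *Assume (a) and (b). Let $w$ be a bounded function such that $\mathsf E(wg^2)\le\mathsf E\|\nabla g\|^2+\mathsf Eg^2$ for all $g\in C_c^\infty$. If $j\le\rho w$ for some $\rho\in(0,1)$, then $\rho^\star\le\rho$.*

*Proof.* A unit direction in $x$ corresponds to a matrix $F$ with $\langle F,CF\rangle=1$, so $\|F\|_F^2\le\tau/N$. Let $T$ be the symmetric part of $R^{\mathsf T}\tilde ZF$. The score of $\Pi(\Omega\mid A)$ in this direction is $\operatorname{tr}(\Omega T)$ minus its conditional mean. Since $\|R\Psi^{-1/2}\|\le1$, its conditional variance is

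$$2\nu\|\Psi^{-1/2}T\Psi^{-1/2}\|_F^2\le2\nu\|\tilde ZF\|_F^2/\gamma_{\min}(\Psi)\le j.$$

Hence, for bounded $\phi$, the smooth function $g=\mathsf E\{\phi(\Omega)\mid A\}$ satisfies

$$\|\nabla g\|^2\le j\operatorname{var}(\phi\mid A).\tag{3}$$

The second derivative of $U$ in the same direction is

$$1+\nu\|\tilde ZF\Psi^{-1/2}\|_F^2-2\nu\|\Psi^{-1/2}T\Psi^{-1/2}\|_F^2\ge1-j.$$

For $u\in C_c^\infty$, use Bochner's identity and apply the hypothesis to each partial derivative of $u$:

$$\mathsf E(\mathcal Lu)^2=\mathsf E\{\|\nabla^2u\|_F^2+\nabla u^{\mathsf T}\nabla^2U\,\nabla u\}\ge\mathsf E\{(w-j)\|\nabla u\|^2\}\ge\frac{1-\rho}\rho\,\mathsf E(j\|\nabla u\|^2).$$

Integration by parts, (3), and the Cauchy–Schwarz inequality now give

$$\{\mathsf E(g\mathcal Lu)\}^2=\{\mathsf E(\nabla g\cdot\nabla u)\}^2\le\frac\rho{1-\rho}\,\mathsf E\operatorname{var}(\phi\mid A)\,\mathsf E(\mathcal Lu)^2.$$

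The functions $\mathcal Lu$ are dense among the centered functions in $L^2(\Pi)$. Indeed, an $h$ orthogonal to all of them is smooth with $\mathcal Lh=0$. Then $\mathsf E\|\nabla(\chi h)\|^2=\mathsf E(h^2\|\nabla\chi\|^2)$ for every cutoff function $\chi$, which forces $h$ to be constant.

It follows that $\operatorname{var}g\le\rho(1-\rho)^{-1}\mathsf E\operatorname{var}(\phi\mid A)$. Since $\operatorname{var}\phi=\operatorname{var}g+\mathsf E\operatorname{var}(\phi\mid A)$, Lemma 3.1 finishes the proof. ∎

Outside $\mathcal R$, the function $j$ can be large. We offset this with a drift condition, converted to an integral inequality as in [3].

**Lemma 4.2.** *Assume (a) and (b), that $\tau$ is small, and that $\gamma_{\min}(S)\ge4096M^8N\tau^2$. Then the hypothesis on $w$ in Lemma 4.1 holds for*

$$w=\frac34+\frac{\epsilon^2N}{256\tau}1_{\mathcal R^c}.$$

*Proof.* Put $\beta=\epsilon N/(16\tau)$ and $\alpha=\beta\epsilon/8$. For $B\in\mathcal M$, let $\ell=\langle B,A\rangle$ and $V_B=e^{\beta(\ell-\epsilon/2)}$. Then

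$$\mathcal LV_B=\beta V_B\left\{\beta\langle B,C^{-1}B\rangle-\ell+\langle B,C^{-1}(\nu\tilde Z^{\mathsf T}R\Psi^{-1})\rangle\right\}.$$

The first term in braces is at most $\epsilon/16$. The last is at most $2M^2\tau\{N/\gamma_{\min}(S)\}^{1/2}\le\epsilon/16$. Thus, with $y=\beta(\epsilon/4-\ell)$,

$$\mathcal LV_B+\alpha V_B\le yV_B=ye^{-y}e^{-2\alpha}\le e^{-2\alpha}.$$

Let $V=1+\sum_{B\in\mathcal M}V_B$. For small $\tau$ we have $e^{5MN-2\alpha}\le1/4$, so $\mathcal LV\le-\alpha(V-1)+1/4$. Because $V\ge2$ outside $\mathcal R$,

$$-\mathcal LV/V\ge(\alpha/2)1_{\mathcal R^c}-1/4=w-1.$$

Finally, $\mathsf E(-g^2\mathcal LV/V)=\mathsf E\{\nabla V\cdot\nabla(g^2/V)\}\le\mathsf E\|\nabla g\|^2$ for $g\in C_c^\infty$. ∎

**Theorem 4.3.** *Assume (a) and (b), and that $\tau$ is small with $\tau\ge1/N$. If $\gamma_{\min}(S)\ge4096M^8N\tau^2$, then*

$$\rho^\star\le32M^5\tau\le1/2.$$

*Proof.* Let $\rho=32M^5\tau$. On $\mathcal R$, (1) gives $j\le16M^5\tau\le3\rho/4$. Outside $\mathcal R$, we have $j\le1/(1024M^5\tau)\le MN/32\le\rho w$. Apply Lemmas 4.1 and 4.2. ∎

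## 5 Asymptotic instability

We now show that the condition on $S$ in Theorem 4.3 has the right order. The barrier is the shell

$$\mathcal S=\{x_0<\psi<2x_0\},\qquad x_0=16M^4\tau\sqrt N,$$

which separates $\mathcal S_-=\{\psi\le x_0\}$ from $\mathcal S_+=\{\psi\ge2x_0\}$. For small $\tau$, (1) gives $\mathcal R\subseteq\mathcal S_+$. We must show that $\mathcal S$ has far less mass than either side. The comparison with $\mathcal S_+$ comes first.

**Lemma 5.1.** *Assume (a) and (b), and that $\tau$ is small. Some constant multiple $\mu$ of the posterior distribution of $A$ satisfies $\mu(\psi\ge x_0)\le1$, $\mu(\mathcal R)\ge1/2$, and*

$$\mu(\psi\ge x_0,\ \|A\|>y)\le e^{-Ny^2/(64\tau)}\qquad\text{for all }y\ge\epsilon.$$

*Proof.* Let $h(s)=\log s$ for $s\ge x_0^2$, continued along its tangent for $s<x_0^2$. Put $\ell(A)=-(\nu/2)\operatorname{tr}h(\Psi)$, and let $\tilde\Pi$ be the probability measure with density proportional to $e^\ell f$. On $\{\psi\ge x_0\}$ it agrees with a multiple $\mu$ of $\Pi$.

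The gradient of $\ell$ with respect to $A$ is $\nu\tilde Z^{\mathsf T}Rh'(\Psi)$, and $\|Rh'(\Psi)\|\le\sup_s\sqrt s\,h'(s)=1/x_0$. Therefore

$$\|C^{-1}\nabla\ell\|\le2M^2\tau\sqrt N/x_0=\epsilon/4.$$

For $B\in\mathcal M$ and $\beta>0$, translating the normal density $f$ gives

$$\mathsf E_{\tilde\Pi}e^{\beta\langle B,A\rangle}=e^{\beta^2\langle B,C^{-1}B\rangle/2}\,\frac{\mathsf E_fe^{\ell(A+\beta C^{-1}B)}}{\mathsf E_fe^{\ell(A)}}\le e^{\beta^2\tau/(2N)+\beta\epsilon/4}.$$

For $y\ge\epsilon$, Chernoff's bound and a union over $\mathcal M$ yield $\tilde\Pi(\|A\|>y)\le e^{5MN-Ny^2/(32\tau)}$. All three claims follow when $\tau$ is small. ∎

For the comparison with $\mathcal S_-$, we identify $A$ with its graph $\mathcal G(A)=\{(v,Av):v\in\mathbb R^r\}\subseteq\mathbb R^{r+k}$. Let $\mathcal K=\ker W$, and let $\theta(A)$ be the smallest principal angle between $\mathcal G(A)$ and $\mathcal K$. Since $Rv=W(v,Av)$, conditions (b) and (c) imply

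$$M^{-1}\sqrt N\sin\theta(A)\le\psi(A)\le M\sqrt N(1+\|A\|)\sin\theta(A).\tag{4}$$

The next lemma shows that rotating the graph toward $\mathcal K$ gains more in likelihood than it loses in volume. Write $\theta_D=(\|D\|/N)^{1/2}$.

**Lemma 5.2.** *Assume (a)–(d) and $\tau\le1$. Let $L\ge1$ and $\theta_D\le\theta_-\le\theta_+$. Suppose that, on a Borel set $\mathcal E$,*

$$\theta_-\le\theta(A)\le\theta_+,\qquad\arctan\|A\|+\theta(A)\le\arctan L.$$

*Then, for a constant $c_L$ depending only on $L$ and $M$,*

$$\Pi\left\{\psi\le M(1+L)\|D\|^{1/2}\theta_+/\theta_-\right\}\ge e^{-c_LN(1+\theta_+/\tau)}\left(\frac{\theta_-}{\theta_D}\right)^{a-2}\Pi(\mathcal E).$$

*Proof.* The uniform distribution $\omega$ on the $r$-dimensional subspaces of $\mathbb R^{r+k}$ has density proportional to $|I+A^{\mathsf T}A|^{-(r+k)/2}$ in the coordinates $A$. Let $Q=\operatorname{diag}(D,0)+W^{\mathsf T}W$, and let the columns of $\Theta$ be an orthonormal basis of $\mathcal G(A)$. Then $|\Psi|=|I+A^{\mathsf T}A|\,|\Theta^{\mathsf T}Q\Theta|$, so the density of $\Pi$ with respect to $\omega$ is proportional to

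$$P(A)=f(A)\,|I+A^{\mathsf T}A|^{(r+k-\nu)/2}\,|\Theta^{\mathsf T}Q\Theta|^{-\nu/2}.\tag{5}$$

*The rotation.* Choose the columns $z_1,\dots,z_r$ of $\Theta$ to be principal vectors relative to $\mathcal K$. Their projections onto $\mathcal K^\perp$ are mutually orthogonal, and

$$z_1=e\cos\theta+e'\sin\theta,$$

where $\theta=\theta(A)$ and the unit vectors $e\in\mathcal K$, $e'\in\mathcal K^\perp$ are orthogonal to $z_2,\dots,z_r$. Put $\delta=\theta_D/\theta_-\le1$. Let $T$ be the map that replaces $z_1$ by $z_1'=e\cos(\delta\theta)+e'\sin(\delta\theta)$ and keeps the other columns. It is defined $\omega$-almost everywhere.

*Volume.* Let $m=\dim\mathcal K$. By (b) and (c), $m\ge1$ and $0\le k-m\le N-r$. Under $\omega$, the $\min(m,r)$ principal angles $\theta_1<\theta_2<\cdots$ have density proportional to

$$\prod_i(\sin\theta_i)^{k-m}(\cos\theta_i)^{|m-r|}\prod_{i<l}(\sin^2\theta_l-\sin^2\theta_i);$$

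see [12] or [8, Theorem 3.2]. Given the angles, the subspace is uniform on an orbit of $O(\mathcal K)\times O(\mathcal K^\perp)$, and $T$ commutes with this group.

Replacing $\theta_1$ by $\delta\theta_1$ preserves the ordering. It multiplies $\sin\theta_1$ by at least $\delta$ and decreases no other factor of the density. A change of variable in $\theta_1$ therefore gives, for nonnegative $\varphi$,

$$\int\varphi\,d\omega\ge\delta^{N-r+1}\int\varphi\circ T\,d\omega.\tag{6}$$

*The first two factors of (5).* Let $A\in\mathcal E$. The rotation moves vectors through an angle of at most $\theta$, and vectors in $\mathcal G(A)$ are within angle $\arctan\|A\|$ of $\mathcal G(0)$. Hence $T\mathcal G(A)=\mathcal G(A')$ for some $A'$ with $\|A'\|\le L$.

The two graphs share $r-1$ dimensions, so $A'-A$ has rank at most one. Moreover, $(A'-A)v=[-A,I](v,A'v)$ and $[-A,I]$ vanishes on $\mathcal G(A)$. Thus $\|A'-A\|\le(1+L^2)\theta$.

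On the segment from $A$ to $A'$, the gradient of $\log f$ has spectral norm at most $LMN/\tau$, by (d). The gradient of $\log|I+A^{\mathsf T}A|$ has spectral norm at most one, and $|r+k-\nu|\le2MN$. Since the increment has rank at most one, the logarithm of the product of the first two factors changes by at most $2ML(1+L^2)N\theta_+/\tau$.

*The last factor.* Only the first column of $\Theta$ changes. The ratio of the new determinant to the old is therefore the ratio of the squared $Q$-distances of $z_1'$ and $z_1$ from the span of $z_2,\dots,z_r$.

By (c) and the orthogonality of the projections, the old squared distance is at least $M^{-2}N\sin^2\theta\ge N\theta^2/(4M^2)$. The new one is at most

$$z_1'^{\mathsf T}Qz_1'\le\|D\|+M^2N\delta^2\theta^2\le2M^2N\delta^2\theta^2.$$

The ratio is thus at most $8M^4\delta^2$. Altogether,

$$P(A')\ge e^{-c_LN(1+\theta_+/\tau)}\delta^{-\nu}P(A).$$

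By (4), $\psi(A')\le M\sqrt N(1+L)\delta\theta_+$, so $A'$ lies in the event in the statement. Apply (6) to $P$ times the indicator of that event, and use $\nu-(N-r+1)=a-2$. ∎

The main theorem follows from two applications of this lemma.

**Theorem 5.3.** *Assume (a)–(d), and that $\tau$ is small with $\tau\ge1/N$. There is a constant $\kappa$ such that, if $\|D\|\le N\tau^2/\kappa$, then*

$$1-\rho^\star\le\exp\left[-\frac N\kappa\min\left\{\frac1\tau,\ \log\frac{N\tau^2}{\|D\|}\right\}\right]\tag{7}$$

*and*

$$\Pi(\psi\ge x_0)\le e^{\kappa N/\tau}(\|D\|/N)^{(a-2)/2}.\tag{8}$$

*Proof.* Put $\xi=\tau/\theta_D\ge\sqrt\kappa$ and let $\mu$ be as in Lemma 5.1. In both applications of Lemma 5.2, the values of $L$ and $\theta_+/\theta_-$ depend only on $M$. Since $\|D\|^{1/2}=\tau\sqrt N/\xi$, the event in that lemma is contained in $\mathcal S_-$, and $\theta_D\le\theta_-$, once $\kappa$ is large.

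First take $\mathcal E=\mathcal R$. The vector $(v,w)$ in (c) belongs to $\mathcal K$, so $\theta(A)\le\arctan M+\epsilon$ on $\mathcal R$. Since $\arctan M+2\epsilon<\pi/2$, we may take $L=\tan(\arctan M+2\epsilon)$. By (1) and (4), we may also take $\theta_-=1/(4M^2)$ and $\theta_+=\pi/2$. Using $\mu(\mathcal R)\ge1/2$ and $a\le MN$, we obtain

$$\mu(\mathcal S_-)\ge e^{-c_1N/\tau}\theta_D^{-(a-2)}\ge e^{-c_1N/\tau}.$$

Together with $\mu(\psi\ge x_0)\le1$, this proves (8).

Let $y=8\sqrt{c_1+1}$. Lemma 5.1 and the last display give

$$\mu(\mathcal S\cap\{\|A\|>y\})\le e^{-N/\tau}\mu(\mathcal S_-).$$

Next take $\mathcal E=\mathcal S\cap\{\|A\|\le y\}$. By (4), we may take $\theta_-=16M^3\tau/(1+y)$ and $\theta_+=64M^5\tau$. For small $\tau$, we may take $L=2y$. Now $\theta_+/\tau$ is bounded, so Lemma 5.2 and (d) give

$$\mu(\mathcal E)\le e^{cN}\xi^{-N/M}\mu(\mathcal S_-).$$

Since $\mathcal S$ is disjoint from $\mathcal R$, Lemma 5.1 also gives $\mu(\mathcal S)\le2e^{-N\epsilon^2/(64\tau)}\mu(\mathcal S_+)$.

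Consider $g=\min\{1,\max(0,\psi/x_0-1)\}$. It is Lipschitz, with $\|\nabla g\|_F\le(M\sqrt N/x_0)1_{\mathcal S}$ almost everywhere. Given $\Omega$, the matrix $A$ is normal with covariance at most $(\tau/N)I$. The Gaussian Poincaré inequality and $\tau\ge1/N$ yield

$$\mathsf E\operatorname{var}(g\mid\Omega)\le\tau M^2x_0^{-2}\,\Pi(\mathcal S)\le\Pi(\mathcal S).$$

As $g=0$ on $\mathcal S_-$ and $g=1$ on $\mathcal S_+$, we have $1/\operatorname{var}g\le1/\Pi(\mathcal S_-)+1/\Pi(\mathcal S_+)$. By Lemma 3.1,

$$1-\rho^\star\le e^{-N/\tau}+e^{cN}\xi^{-N/M}+2e^{-N\epsilon^2/(64\tau)}.$$

For small $\tau$ and large $\kappa$, this implies (7). ∎

Under (c), $\gamma_{\min}(D)\le\gamma_{\min}(S)\le\|D\|$. When $D$ is well conditioned, Theorems 4.3 and 5.3 are therefore complementary up to constants: the sampler is fast if $\gamma_{\min}(S)/(N\tau^2)$ is large and exponentially slow if it is small.

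The obstruction is not specific to this sampler. Consider any stationary chain that alternates an update of $\Sigma$ with an update of $(\mathcal A,\mathcal B)$, each preserving the posterior. Equation-by-equation and Metropolis-within-Gibbs schemes are examples. Across one iteration, the mean squared change in $g$ is at most $4\mathsf E\operatorname{var}(g\mid\Omega)$. The lag-$h$ autocorrelation of $g$ is thus at least one minus $2h^2$ times the right side of (7).

### 5.1 Starting values and long lags

The two natural starting values are the prior mean and a least squares estimate. They can lie in different traps.

**Proposition 5.4.** *Assume (a) and (b), and that $\tau$ is small.*

1. *For $A\in\mathcal R$, we have $K(A,\mathcal R^c)\le e^{-N/(\kappa\tau)}$.*
2. *Suppose also that $C^{-1}=I_r\otimes V$, $\tilde ZV\tilde Z^{\mathsf T}\succeq(\tau/M)I_N$, and $16M^4N\|D\|\le b^2\tau^2$. Then there is a set $\mathcal T$, disjoint from $\mathcal R$ and containing every least squares estimate of $A$, such that $K(A,\mathcal T^c)\le2e^{-b^2/(128\nu)}$ for $A\in\mathcal T$.*

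*Proof.* From $A\in\mathcal R$, (1) gives $\|\Omega\|\le4M^2\|\Omega_0\|/N$, where $\Omega_0$ is Wishart with identity scale. A net argument and $\mathsf P(\chi^2_\nu>s)\le2^{\nu/2}e^{-s/4}$ show that $\tau M^2\|\Omega\|\le\epsilon/4$ except with probability $e^{-N/(c\tau)}$.

On that event, (2) gives $\|\bar A\|\le(\epsilon/4)(1+\|\bar A\|)$, so $\|\bar A\|\le\epsilon/2$. A union over $\mathcal M$ shows that the new draw is within $\epsilon/2$ of $\bar A$ except with probability $e^{5MN-N\epsilon^2/(32\tau)}$. This proves part 1.

For part 2, put $s_0=4\|D\|/b$ and $\mathcal T=\{\gamma_{\min}(\Psi)\le s_0(N+3b/4)\}$. Least squares estimates have $R=0$ and belong to $\mathcal T$. Since $s_0\nu\le\tau^2N/(2M^2)$, the set $\mathcal T$ is disjoint from $\mathcal R$.

From $A\in\mathcal T$, we have $\|\Omega\|\ge\chi^2_\nu/\gamma_{\min}(\Psi)$ for a chi-squared variable $\chi_\nu^2$. Except with probability $e^{-b^2/(64\nu)}$, this variable exceeds $N+3b/4$. Then $\Sigma$ has a unit eigenvector $v$ with eigenvalue $s\le s_0$.

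Given $\Sigma$, the new residual $Rv$ is normal with mean $s(sI+\tilde ZV\tilde Z^{\mathsf T})^{-1}\tilde Yv$ and covariance at most $s_0I$. The squared norm of this mean is at most $s_0^2M^4N/\tau^2\le s_0b/4$. Hence $(v^{\mathsf T}\Psi v/s_0)^{1/2}$ is a 1-Lipschitz function of a standard normal vector, with second moment at most $N+b/2$. By Gaussian concentration, it exceeds $(N+3b/4)^{1/2}$ with probability at most $e^{-b^2/(128\nu)}$. ∎

One of $\mathcal R$ and $\mathcal T$ has probability at most $1/2$. Using its indicator in Lemma 3.1 shows that $1-\rho^\star$ is at most twice the larger of the two escape bounds. Part 2 allows $q\to\infty$ and $r=o(N)$. A proper prior has $b>r-1$, so for fixed $\tau$ and bounded $D$ the result gives instability as soon as $r/\sqrt N\to\infty$.

### 5.2 Loose priors

We next remove the requirement that $\tau$ be small. The conclusion is weaker, and the slow quantity is now a function of the large eigenvalues of $\Sigma$. Let $\Gamma=(I_r\otimes\tilde Z)C^{-1}(I_r\otimes\tilde Z)^{\mathsf T}$, acting on $N\times r$ matrices.

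**Theorem 5.5.** *Let $r/N\to\zeta\in(0,\infty)$, and let $b\ge r+1$ be an integer with $b/r\to1$. Suppose the eigenvalues of $D$ lie in $[1/M,M]$. Suppose also that, for some $t=t_n\ge1/M$, the eigenvalues of $\Gamma$ lie in $[t,Mt]$ and $\|\Gamma^{-1}\tilde Y\|\le M\sqrt N/t$. Then $\rho^\star_n\to1$.*

*Proof.* Multiplying $\tilde Y$ and $A$ on the right by $D^{-1/2}$ changes only $M$ and $t$ by bounded factors, so assume $D=I$. Under the prior, $\Omega=\Xi^{\mathsf T}\Xi$ for a $b\times r$ standard normal matrix $\Xi$. Denote prior expectation by $\mathsf E_0$.

With $u=\Gamma^{-1}\operatorname{vec}\tilde Y$, the log marginal likelihood is, up to a constant,

$$\Lambda=-\tfrac12\log|I+\Gamma^{-1}(\Sigma\otimes I_N)|+\tfrac12u^{\mathsf T}(\Gamma^{-1}+\Omega\otimes I_N)^{-1}u.$$

The assumptions give

$$-\tfrac12MN\operatorname{tr}\Sigma\le\Lambda\le\tfrac12M^4N\operatorname{tr}(I+\Omega)^{-1}.$$

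Translating the Wishart density shows that $\Omega\succeq\sqrt NI$ has prior probability at least $e^{-r\sqrt N/2}$. Thus $\log\mathsf E_0e^\Lambda\ge-O(N^{3/2})$.

Szarek [23] proved that the $l$th smallest singular value of an $r\times r$ standard normal matrix is at most $s$ with probability at most $(cs\sqrt r/l)^{l^2}$, for an absolute constant $c$. Apply this to the first $r$ rows of $\Xi$, with $l=\lceil\delta r\rceil$ and $s=\delta^{-1/2}$. For each fixed $\delta\in(0,1/2)$, it shows that $\operatorname{tr}(I+\Omega)^{-1}\le2\delta r$ outside an event of prior probability $e^{-c_\delta N^2\log N}$. Hence $\log\mathsf E_0e^{2\Lambda}\le o(N^2)$.

The relative entropy of the posterior with respect to the prior is at most $\log\mathsf E_0e^{2\Lambda}-2\log\mathsf E_0e^\Lambda$, which is $o(N^2)$. Talagrand's inequality [24] states that the squared 2-Wasserstein distance to the standard normal law is at most twice the relative entropy. It provides a coupling of a posterior draw $\Xi$ and a prior draw $\Xi_0$ with $\mathsf E\|\Xi-\Xi_0\|_F^2=o(N^2)$.

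Fix $\delta>0$, and put $z=\delta^2r$ and $\Phi=z(zI+\Omega)^{-1}$. Since $\|\Xi\Phi\|\le\sqrt z/2$, the map $\Xi\mapsto\Phi$ is $z^{-1/2}$-Lipschitz in Frobenius norm. Thus $\mathsf E\|\Phi-\Phi_0\|_F^2=o(N)$. Orthogonal invariance of the prior and the Marchenko–Pastur law now give

$$r^{-2}\mathsf E(\operatorname{tr}\Phi)^2\to m_1^2,\qquad r^{-1}\mathsf E\|\Phi-\mathsf E\Phi\|_F^2\to m_2-m_1^2,$$

where

$$m_i=\frac1\pi\int_0^2\left(\frac{\delta^2}{\delta^2+x^2}\right)^i\sqrt{4-x^2}\,dx.$$

The Brascamp–Lieb inequality [6], applied to the Wishart conditional density, gives

$$\operatorname{var}(\phi\mid A)\le\frac2{\nu-r-1}\,\mathsf E\{\operatorname{tr}(\Omega\nabla\phi\,\Omega\nabla\phi)\mid A\}.$$

For $\phi=\operatorname{tr}(B\Phi)$ with $B$ symmetric, the trace equals $\operatorname{tr}(PBPB)$, where $P=\Phi(I-\Phi)$. Its sum over an orthonormal basis of symmetric matrices is $\{(\operatorname{tr}P)^2+\operatorname{tr}P^2\}/2\le(\operatorname{tr}\Phi)^2$. Since $\nu-r-1\ge N$, Lemma 3.1 yields

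$$1-\rho_n^\star\le\frac{2\,\mathsf E(\operatorname{tr}\Phi)^2}{N\,\mathsf E\|\Phi-\mathsf E\Phi\|_F^2}\longrightarrow\frac{2\zeta m_1^2}{m_2-m_1^2}.$$

As $\delta\to0$, we have $m_1\sim\delta$ and $m_2\sim\delta/2$, so this limit tends to zero. ∎

### 5.3 Example

Fix $p$, $q$, and $M_0$, and let $r/n\to\zeta\in(0,1)$ with $(q+1)\zeta\ne1$. Suppose the vector collecting $Y_{1-q},\dots,Y_n$ is centered normal, with covariance eigenvalues in $[1/M_0,M_0]$. This covers stationary Gaussian processes whose spectral density eigenvalues are uniformly bounded above and away from zero, including white noise. Let $X$ and $\mathcal A_0$ be nonrandom, with $\|\mathcal A_0\|\le M_0$.

Under the Minnesota prior, the coefficients are independent. The coefficient on lag $\ell$ of series $i$ in equation $j$ has variance

$$\lambda^2/\ell^2\quad(i=j),\qquad\vartheta\lambda^2s_j^2/(\ell^2s_i^2)\quad(i\ne j),$$

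where $\vartheta\in(0,1]$ is fixed and $s_i^2\in[1/M_0,M_0]$. Take $a=2r+3$ and $D=d_n\operatorname{diag}(s_i^2)$. The usual choice $d_n=1$ makes $\operatorname{diag}(s_i^2)$ the prior mean of $\Sigma$.

**Corollary 5.6.** *There is a constant $\kappa$, not depending on $n$, $\lambda$, or $d_n$, such that almost surely, for all large $n$ and all $\lambda^2\in[\kappa n^{-2},1/(\kappa n)]$:*

1. *If $(q+1)\zeta<1$ or $d_n\ge\kappa n^3\lambda^4$, then $\rho_n^\star\le\kappa n\lambda^2/2$.*
2. *If $(q+1)\zeta>1$ and $d_n\le n^3\lambda^4/\kappa$, then $1-\rho_n^\star\le e^{-n}$.*

*Moreover, if $q\zeta>1$ and $d_n=1$, then $\rho_n^\star\to1$ almost surely for every sequence with $\lambda_n^2\ge\kappa n^{-3/2}$.*

*Proof.* Appendix B. ∎

For a concrete case, let the data be standard white noise, with $\mathcal A_0=0$ and $D=I$. The prior means of $\mathcal A$ and $\Sigma$ then equal their true values. Suppose $(q+1)\zeta>1$ and $n\lambda^2$ is a small constant. By Proposition 5.4, a chain started at the prior mean remains in $\mathcal R$ for exponentially many iterations with probability tending to one. By (8), the posterior probability of $\mathcal R$ is at most $n^{-(1-o(1))r}$.

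## 6 Discussion

The asymptotic stability proved in [11] for fixed dimensions does not extend to large vector autoregressions. For shrinkage priors, the relevant diagnostic is $\gamma_{\min}(S)/(N\tau^2)$, which can be evaluated before sampling. When it is small, the posterior has two widely separated phases, and a single chain can appear to have converged in either.

Theorem 4.3 also supplies a remedy. Taking $D\succeq4096M^8N\tau^2I$ restores fast convergence. At this threshold, $D$ contributes only $O(\tau^2)$ to $\Psi/N$. The remedy changes the prior, which (8) suggests is desirable in its own right.

Several cases remain open. The exponential bounds assume $r\le N$, and we do not treat fixed $n$ with $r\to\infty$. For loose priors we prove instability when $q\zeta>1$, but do not determine its order. Finally, our constants are conservative, so the theorems locate the transition in $\lambda$ and $D$ only up to constant factors.

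## References

1. F. Ascolani, H. Lavenant, and G. Zanella. Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.
2. F. Ascolani and G. Zanella. Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. arXiv:2505.14343.
3. D. Bakry, F. Barthe, P. Cattiaux, and A. Guillin. A simple proof of the Poincaré inequality for a large class of probability measures. *Electron. Commun. Probab.* 13, 2008.
4. M. Bańbura, D. Giannone, and L. Reichlin. Large Bayesian vector auto regressions. *J. Appl. Econometrics* 25, 2010.
5. A. Bandeira, A. Maillard, R. Nickl, and S. Wang. On free energy barriers in Gaussian priors and failure of cold start MCMC for high-dimensional unimodal distributions. *Phil. Trans. R. Soc. A* 381, 2023.
6. H. Brascamp and E. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22, 1976.
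7. A. Brown and K. Khare. Hyper-V uniform ergodicity of Markov chains. arXiv:2608.12738.
8. P. Bürgisser and A. Lerario. Probabilistic Schubert calculus. arXiv:1612.06893.
9. D. Cordero-Erausquin, M. Fradelizi, and B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *J. Funct. Anal.* 214, 2004.
10. M. Drton and T. Richardson. Multimodality of the likelihood in the bivariate seemingly unrelated regressions model. *Biometrika* 91, 2004.
11. K. O. Ekvall and G. L. Jones. Convergence analysis of a collapsed Gibbs sampler for Bayesian vector autoregressions. arXiv:1907.03170.
12. A. T. James. Normal multivariate analysis and the orthogonal group. *Ann. Math. Statist.* 25, 1954.
13. Z. Jin and J. Hobert. Dimension free convergence rates for Gibbs samplers for Bayesian linear mixed models. arXiv:2103.06324.
14. K. R. Kadiyala and S. Karlsson. Numerical methods for estimation and inference in Bayesian VAR-models. *J. Appl. Econometrics* 12, 1997.
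15. R. Litterman. Forecasting with Bayesian vector autoregressions: five years of experience. *J. Bus. Econom. Statist.* 4, 1986.
16. J. S. Liu, W. H. Wong, and A. Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. *Biometrika* 81, 1994.
17. T. Louis. Finding the observed information matrix when using the EM algorithm. *J. R. Stat. Soc. B* 44, 1982.
18. T. Park and G. Casella. The Bayesian lasso. *J. Amer. Statist. Assoc.* 103, 2008.
19. Q. Qin and J. Hobert. Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. *Ann. Statist.* 47, 2019.
20. B. Rajaratnam and D. Sparks. MCMC-based inference in the era of big data. arXiv:1508.00947.
21. G. Roberts and R. Tweedie. Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. *J. Appl. Probab.* 38A, 2001.
22. M. Rudelson and R. Vershynin. The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* 218, 2008.
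23. S. Szarek. Condition numbers of random matrices. *J. Complexity* 7, 1991.
24. M. Talagrand. Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6, 1996.
25. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

## A Preliminaries

The following lemma controls the lagged data matrix on both sides of $(q+1)r=n$. Its last part adapts the division into compressible and incompressible vectors in [22].

**Lemma A.1.** *In the setting of Section 5.3, fix $\eta>0$ and a nonrandom subspace $\mathcal V\subseteq\mathbb R^{(q+1)r}$ of dimension at most $(1-\eta)n$. For some constant $c$ and all large $n$, the following hold with probability at least $1-e^{-n/c}$.*

1. $\|[Y,Z]\|\le c\sqrt n$.
2. $\|H^{\mathsf T}[Y,Z]u\|\ge\sqrt n\|u\|/c$ *for all* $u\in\mathcal V$.
3. *If $(q+1)\zeta>1$, then $\|[Y,Z]^{\mathsf T}x\|\ge\sqrt n\|x\|/c$ for all $x$. If $q\zeta>1$, the same holds for $Z$.*

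*Proof.* Let $\mathbb Y$ have rows $Y_{1-q}^{\mathsf T},\dots,Y_n^{\mathsf T}$. A net argument gives $\|\mathbb Y\|=O(\sqrt n)$ with exponentially high probability. This proves part 1, and we work on that event. We use two facts.

*Net fact.* Let $F$ be a normal random matrix whose norm is $O(\sqrt n)$ on this event. Let $\mathcal U$ be a set of unit vectors in a subspace of dimension $d_1$. Suppose that, for each $u\in\mathcal U$, the covariance of $Fu$ has at least $d_2$ eigenvalues above a positive constant, where $d_2-d_1$ and $d_2$ are both of order $n$. Then $\inf_{\mathcal U}\|Fu\|\ge\delta\sqrt n$ for some constant $\delta>0$, except with probability $e^{-n}$.

Indeed, $\mathsf P(\|Fu\|\le2\delta\sqrt n)\le(c\delta)^{d_2}$. A net of $\mathcal U$ with mesh a small multiple of $\delta$ has at most $(c/\delta)^{d_1}$ points. The union bound is at most $e^{-n}$ for small $\delta$.

*Toeplitz fact.* For $\beta\in\mathbb R^{q+1}$, let $T(\beta)$ be the $n\times(n+q)$ matrix that maps $(y_t)$ to $(\sum_\ell\beta_\ell y_{t-\ell})$. For every $\eta'>0$, there are $s>0$ and a set of at least $(1-\eta')n$ rows on which the principal submatrix of $T(\beta)T(\beta)^{\mathsf T}$ is at least $s^2\|\beta\|^2I$, for all $\beta$.

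To see this, retain runs of $l$ rows separated by $q$ omitted rows, with $l$ large and fixed. Different runs have disjoint supports. Each run has full row rank for $\beta\ne0$, so compactness supplies $s$.

For part 2, group the entries of a unit vector $u$ by series into $\beta^1,\dots,\beta^r$. The covariance of $[Y,Z]u$ is at least $M_0^{-1}\sum_iT(\beta^i)T(\beta^i)^{\mathsf T}$. Apply the Toeplitz fact with $\eta'=\eta/2$. By interlacing, the covariance of $H^{\mathsf T}[Y,Z]u$ has at least $(1-\eta/2)n-p$ eigenvalues no smaller than $s^2/M_0$. The net fact applies.

For part 3, let $x$ be a unit vector and put $e(x)=\min_{\|\beta\|=1}\|T(\beta)^{\mathsf T}x\|$. The covariance of $[Y,Z]^{\mathsf T}x$ is at least $M_0^{-1}e(x)^2I_{(q+1)r}$. For any fixed $\delta_1>0$, the net fact therefore handles all $x$ with $e(x)\ge\delta_1$.

If $e(x)<\delta_1$, then $\|T(\beta)^{\mathsf T}x\|\le(q+2)\delta_1$ for some $\beta$ in a fixed finite $\delta_1$-net of the unit sphere. Apply the Toeplitz fact with $\eta'=\zeta/2$. Let $\mathcal V_\beta$ be spanned by the eigenvectors of $T(\beta)T(\beta)^{\mathsf T}$ with eigenvalues below $s^2$. Its dimension is at most $\zeta n/2$, and $x$ is within $(q+2)\delta_1/s$ of it.

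The net fact with $F=Y^{\mathsf T}$ and $d_2=r$ gives $\|Y^{\mathsf T}x'\|\ge\delta\sqrt n\|x'\|$ on each $\mathcal V_\beta$, with $\delta$ independent of $\delta_1$. Choosing $\delta_1$ small and using part 1 extends the bound to $x$. The same proof with $q$ blocks applies to $Z$. ∎

## B Remaining proofs

*Proof of Lemma 3.1.* Let $T$ map a centered function $g(A)$ to $\mathsf E(g\mid\Omega)$. On centered functions, the two marginal kernels are $T^*T$ and $TT^*$. They have the same norm $\rho_2$, and both infima in the lemma equal $1-\rho_2$.

From a starting value $A$, the first draw of $\Omega$ has a density with respect to its posterior marginal. The squared $L^2$ norm of this density is

$$\int\frac{\Pi(\Omega\mid A)\,\Pi(A\mid\Omega)}{\Pi(A)}\,d\Omega.$$

It is finite because $\Pi(A\mid\Omega)\le|C+\Omega\otimes\tilde Z^{\mathsf T}\tilde Z|^{1/2}$ grows polynomially in $\Omega$. The $h$th draw of $\Omega$ is therefore within $O(\rho_2^{h-1})$ of stationarity. The other components are drawn from their posterior distribution given $\Omega$, so $\rho^\star\le\rho_2$.

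Conversely, let $\rho>\rho^\star$, and put $G(A)=\sup_h\rho^{-h}\|K^h(A,\cdot)-\Pi\|_{TV}<\infty$. If $g$ is bounded, centered, and supported on a sublevel set of $G$, then $\mathsf E(gK^hg)=O(\rho^h)$. Its spectral measure is thus supported in $[0,\rho]$. Such $g$ are dense among the centered functions, so $\rho_2\le\rho$. ∎

*Proof of Corollary 5.6.* On each lag block, $C$ and $C^{-1}$ are linear combinations of two operations: conjugation by a well-conditioned diagonal matrix, and extraction of the diagonal. Hence $\|C^{-1}\|_\circ\asymp\lambda^2$ and $\|C\|_\circ\asymp\lambda^{-2}$. Thus $\tau\asymp n\lambda^2$, and (a) and (d) hold.

We apply Lemma A.1 and the Borel–Cantelli lemma. Note that

$$W=H^{\mathsf T}[Y,Z]J,\qquad J=J^{-1}=\begin{pmatrix}I&0\\-\mathcal A_0&-I\end{pmatrix},$$

and that $\|J\|$ is bounded. Parts 1 and 2 of the lemma, with $\mathcal V=J(\mathbb R^r\times\{0\})$, give (b).

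If $(q+1)\zeta<1$, take $\mathcal V$ to be the whole space. Then $\sigma_{\min}(W)\ge\sqrt N/M$, so $\gamma_{\min}(S)\ge N/M^2$. In all cases $\gamma_{\min}(S)\ge d_n/M_0$. Theorem 4.3 gives statement 1.

If $(q+1)\zeta>1$, part 3 of the lemma gives the first half of (c). For the second half, select $N-r+1$ columns of $\tilde Z$, which is possible for large $n$. By part 2, they form a matrix with smallest singular value of order $\sqrt n$. Together with $\tilde Y$ they give $N+1$ vectors in $\mathbb R^N$. Hence $\tilde Yv=\tilde Zw$ for some $(v,w)\ne0$ with $\|w\|\le M\|v\|$. Theorem 5.3 gives statement 2 once $\kappa$ is large.

For the last assertion, statement 2 handles the indices with $\lambda_n^2\le1/(\kappa n)$. Along the remaining indices we verify Theorem 5.5. By part 3 of Lemma A.1, the eigenvalues of $\Gamma$ are of order $t\asymp n\lambda^2$.

The $j$th diagonal block of $\Gamma$ is $\tilde Z(s_j^2V+\Delta_j)\tilde Z^{\mathsf T}$. Here $V\asymp\lambda^2I$ is diagonal and does not depend on $j$. The matrix $\Delta_j$ is diagonal, has norm $O(\lambda^2)$, and is supported on the own lags of series $j$. The columns $u_j$ of $\Gamma^{-1}\tilde Y$ satisfy $\|u_j\|=O(\sqrt n/t)$ and

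$$s_j^2\tilde ZV\tilde Z^{\mathsf T}u_j=\tilde Y_{\cdot j}-\tilde Z\Delta_j\tilde Z^{\mathsf T}u_j.$$

The vectors $\Delta_j\tilde Z^{\mathsf T}u_j$ have disjoint supports and bounded norms, so the matrix they form has bounded spectral norm. Therefore $\|\Gamma^{-1}\tilde Y\|=O(\sqrt n/t)$, and Theorem 5.5 applies. ∎
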